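\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\title{A Provably Convergent Wolfram Model Rule for the Cauchy Problem in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Although numerical comparisons have suggested that pure hypergraph substitution can reproduce solutions of the Einstein field equations at roughly second order, this proposal has lacked a convergence theorem. This article constructs one finite Wolfram model rule, acting on unlabeled hypergraphs of bounded valence, that solves the vacuum Cauchy problem for arbitrary smooth initial data on any three-manifold. Its input is a local encoding of the Cauchy data and of a gauge condition, and its evolution from this input is causally invariant. We prove that the resulting causal graph recovers the causal order of the spacetime, and that longest causal paths, hypergraph distances, event counts and vertex counts converge to proper time, spatial distance, spacetime volume and spatial volume, all with respect to a single discreteness scale and at a power-law rate. The metric components encoded in the hypergraph, and the constraints evaluated on them, converge at any prescribed order in the number of vertices. In a suitable gauge the result covers every compact part of the future maximal globally hyperbolic development, including those of Schwarzschild, Kerr and binary black hole data. Finally, we show that no algorithm decides whether a given rule has such a continuum limit.
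\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

A vacuum spacetime is determined by the geometry of one spacelike hypersurface. By the theorems of Choquet-Bruhat\cite{choquet} and of Choquet-Bruhat and Geroch\cite{geroch}, every smooth solution of the constraint equations has a unique maximal globally hyperbolic development. Numerical relativity approximates this development by storing metric components on a mesh and advancing them in a chosen gauge, as in the binary black hole simulations of Pretorius\cite{pretorius}. In such a calculation the geometry resides in the stored numbers, and the order in which the arithmetic is performed has no physical meaning.

The Wolfram model\cite{wolfram} asks for considerably more. Space is to be a hypergraph, evolution is to consist of local substitutions, and spacetime is to be the causal graph recording which substitutions depend upon which. Gorard\cite{gorard} argued that causally invariant rules obey the Einstein equations in the continuum limit, under hypotheses of weak ergodicity and asymptotic dimension preservation. In \cite{gorard2}, which is the starting point for the present article, he compared one such candidate rule with a fourth-order finite difference code on black hole collisions, and reported approximately second-order convergence for the rule at resolutions of up to 1600 vertices. The comparison was later extended to gravitational collapse\cite{gorard3}. These convergence results are numerical, and \cite{gorard2} leaves open both the existence of rules with better convergence and the problem of recognizing the rules that satisfy the field equations.

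The mathematical results in this direction concern flat space or general properties of rewriting. Fritz\cite{fritz} showed that a fixed periodic graph cannot have a round light cone. Leuenberger\cite{leuenberger}, following ${1+1}$-dimensional work of Bolognesi\cite{bolognesi}, approximated ${3+1}$-dimensional Minkowski space deterministically by interlacing many boosted lattices. Arrighi, Costes, Dowek and Maignan\cite{arrighi}\cite{arrighi2} gave conditions under which asynchronous graph rewriting has a well-defined spacetime, with an example of time dilation. In causal set theory, curved spacetimes are approximated by Poisson sprinkling, with longest chains measuring proper time and cardinality measuring volume\cite{myrheim}\cite{bombelli}\cite{brightwell}, but the spacetime must be known beforehand. We know of no rule that has been proved to generate general curved solutions from their Cauchy data.

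The objective of this article is to construct such a rule and to prove its convergence (Theorem \ref{thm:main}). Computational universality does not settle the question, because every step of a computation is itself an event in the causal graph. A simulated finite difference code would produce the polyhedral cones of its stencil, and its longest chains would measure running time. We therefore need an integration scheme in which information travels only inside the light cones of the unknown solution, together with a means of making the combinatorial distances and volumes agree with the metric being computed. The rule is designed for this purpose and is large. We make no claim about the four-edge rule tested in \cite{gorard2}, and we report no simulations.

We begin in Section \ref{sec:equations} with the gauge-reduced field equations and the stability estimate that we require. In Section \ref{sec:processes}, we show how to write causally invariant substitution rules as programs, and give three subroutines that produce prescribed durations, lengths and volumes. Section \ref{sec:algorithm} defines the initial hypergraph and the rule, and Section \ref{sec:convergence} states and proves the convergence theorem. In Section \ref{sec:comparison}, we apply it to black hole spacetimes, compare its order with that of earlier schemes, and prove the undecidability result. Section \ref{sec:conclusion} discusses the limitations of the construction.

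\section{The Reduced Z4 Formulation with Gauge Conditions}
\label{sec:equations}

Let ${\Sigma}$ be a connected three-manifold with a complete background Riemannian metric ${\hat{\gamma}}$, and let ${\mathcal{M} = I \times \Sigma}$, where $I$ is an open interval containing ${[0,T]}$. We denote by ${\hat{\nabla}}$, ${\hat{\Gamma}}$ and ${\hat{d}}$ the connection, Christoffel symbols and distance of the Riemannian metric ${\hat{g} = dt^2 + \hat{\gamma}}$, which also defines all pointwise norms. Following Friedrich\cite{friedrich}, a gauge is specified by a smooth source vector field ${F^{\mu}}$, with ${F=0}$ giving the wave gauge. We insert:

\begin{equation}
Z^{\mu} = \frac{1}{2} \left[ F^{\mu} - g^{\alpha \beta} \left( \Gamma^{\mu}_{\alpha \beta} - \hat{\Gamma}^{\mu}_{\alpha \beta} \right) \right]
\end{equation}
into the vacuum Z4 equations\cite{bona}, ${R_{\mu \nu} + \nabla_{\mu} Z_{\nu} + \nabla_{\nu} Z_{\mu} = 0}$. The principal part becomes ${-\frac{1}{2} g^{\alpha \beta} \hat{\nabla}_{\alpha} \hat{\nabla}_{\beta} g_{\mu \nu}}$, and the other terms are polynomial in $g$, ${g^{-1}}$ and ${\hat{\nabla} g}$. Multiplying by a fixed even power of ${\det g / \det \hat{g}}$ clears the denominators and gives:

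\begin{equation}
\mathcal{E}(g) := a^{\alpha \beta}(g) \hat{\nabla}_{\alpha} \hat{\nabla}_{\beta} g + \mathcal{N}(g, \hat{\nabla} g) = 0.
\end{equation}
Here ${a^{\alpha \beta}(g)}$ is a positive multiple of ${g^{\alpha \beta}}$. In each chart, ${\mathcal{E}}$ is a polynomial in ${(g, \partial g, \partial^2 g)}$ whose coefficients are smooth functions determined by ${\hat{\gamma}}$ and $F$.

Throughout, $g$ is a smooth Ricci-flat Lorentzian metric on ${\mathcal{M}}$ with ${Z=0}$, such that the slices ${\Sigma_t}$ are spacelike Cauchy surfaces and ${\partial_t}$ is future-directed and timelike. The Taylor polynomials of $g$ at ${(0,x)}$ are determined by the gauge and by finitely many derivatives at $x$ of the spatial metric, extrinsic curvature, lapse and shift. Indeed, ${Z=0}$ supplies the first time derivatives of the lapse and shift, and ${\mathcal{E}(g)=0}$ supplies all higher time derivatives.

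We write ${\ll}$ for chronological precedence, ${d_t}$ for the distance of the induced metric ${\gamma_t}$ on ${\Sigma_t}$, and ${\tau(a,b)}$ for the supremum of the lengths of future-directed causal curves from $a$ to $b$ (zero if there are none). By global hyperbolicity, ${\tau}$ is continuous, satisfies the reverse triangle inequality, and is attained by a timelike geodesic whenever it is positive\cite[Chapter 14]{oneill}. We fix a compact set ${D \subset [0,T] \times \Sigma}$ such that:

\begin{equation}
\label{eq:past}
J_q := J^{-}(q) \cap \{ t \geq 0 \} \subset D \qquad \text{for all } q \in D,
\end{equation}
and a relatively compact open set ${U \subset \Sigma}$ containing ${D \cap \Sigma_0}$. Since ${\partial_t}$ is timelike, ${D \cap \Sigma_0}$ is the spatial projection of $D$. For closed ${\Sigma}$, one may take ${U = \Sigma}$ and ${D = [0,T] \times \Sigma}$.

We need the following form of the standard energy estimate\cite[Section 7.4]{hawking}. If ${q \in D}$ and $w$ is a smooth symmetric tensor field near ${J_q}$, then:

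\begin{equation}
\label{eq:energy}
\lVert w - g \rVert_{L^2(J_q)} \leq C \left[ \sup_{J_q} \lvert \mathcal{E}(w) \rvert + \sup_{J_q \cap \Sigma_0} \left( \lvert w - g \rvert + \lvert \hat{\nabla}(w - g) \rvert \right) \right],
\end{equation}
where $C$ is independent of $q$, and depends on $w$ only through a bound for its ${C^2}$ norm on ${J_q}$. To see this, put ${r = w - g}$ and subtract ${\mathcal{E}(g) = 0}$:

\begin{equation}
a^{\alpha \beta}(g) \hat{\nabla}_{\alpha} \hat{\nabla}_{\beta} r = \mathcal{E}(w) - \left[ a^{\alpha \beta}(w) - a^{\alpha \beta}(g) \right] \hat{\nabla}_{\alpha} \hat{\nabla}_{\beta} w - \left[ \mathcal{N}(w, \hat{\nabla} w) - \mathcal{N}(g, \hat{\nabla} g) \right].
\end{equation}
The right-hand side is bounded by ${\lvert \mathcal{E}(w) \rvert + C (\lvert r \rvert + \lvert \hat{\nabla} r \rvert)}$. The tensor:

\begin{equation}
T_{\alpha \beta} = \langle \hat{\nabla}_{\alpha} r, \hat{\nabla}_{\beta} r \rangle - \frac{1}{2} g_{\alpha \beta} \left( g^{\mu \nu} \langle \hat{\nabla}_{\mu} r, \hat{\nabla}_{\nu} r \rangle + \lvert r \rvert^2 \right)
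\end{equation}
obeys the dominant energy condition, and the divergence of its contraction with ${\partial_t}$ is bounded by ${C (\lvert r \rvert^2 + \lvert \hat{\nabla} r \rvert^2 + \lvert \mathcal{E}(w) \rvert^2)}$. The future boundary of ${J_q}$ is an achronal Lipschitz graph, so the energy flux out of it is non-negative. The divergence theorem and Gr\"onwall's inequality now yield (\ref{eq:energy}).

\section{Causally Invariant Hypergraph Substitution Systems}
\label{sec:processes}

A hypergraph is a finite collection of ordered tuples of vertices, called hyperedges. The distance ${d_{\mathcal{H}}}$ between two vertices is the least number of hyperedges in a path joining them, irrespective of orientation. A \textit{rule} is a finite list of substitutions between hypergraph patterns, in which variables occurring only on the right denote fresh vertices. An \textit{event} is an application of a substitution, and the causal graph has an edge ${e \to e^{\prime}}$ if ${e^{\prime}}$ consumes a hyperedge produced by $e$. We write ${e \prec e^{\prime}}$ if there is a non-trivial directed path from $e$ to ${e^{\prime}}$, and ${L(e,e^{\prime})}$ for the length of the longest such path (zero if there is none).

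We shall use finitely many hyperedge labels, purely as notation. To remove them, assign a distinct, sufficiently large arity to each label, and pad each hyperedge by repeating its last vertex. This changes neither the matches, the vertices, the distances nor the causal graph.

Our rules describe communicating processes, in the manner of Kahn networks\cite{kahn} and Lafont's interaction nets\cite{lafont}. A \textit{process} is a hyperedge ${Q(\dots)}$ whose label is a control state and whose entries are called ports. A \textit{cell} ${C_s(a,b)}$ stores a symbol $s$ at the address $a$, with successor address $b$. The substitutions have the following forms, where ${\mathbf{r}}$ and ${\mathbf{r}^{\prime}}$ denote lists of further ports:

\begin{equation}
\begin{array}{lrcl}
\text{push:} & \{ Q(a, \mathbf{r}) \} & \to & \{ Q^{\prime}(c, \mathbf{r}), C_s(c,a) \},\\
\text{send:} & \{ Q(a, \mathbf{r}) \} & \to & \{ Q^{\prime}(c, \mathbf{r}), C_s(a,c) \},\\
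\text{read:} & \{ Q(a, \mathbf{r}), C_s(a,b) \} & \to & \{ Q^{\prime}_s(b, \mathbf{r}) \},\\
\text{fork:} & \{ Q(\mathbf{r}, \mathbf{r}^{\prime}) \} & \to & \{ Q^{\prime}(c, \mathbf{r}), Q^{\prime \prime}(c, \mathbf{r}^{\prime}) \},\\
\text{finish:} & \{ Q(a,b) \} & \to & \{ C_s(a,b) \},\\
\text{tick:} & \{ Q(\mathbf{r}) \} & \to & \{ Q^{\prime}(\mathbf{r}) \}.
\end{array}
\end{equation}
Each control state has at most one instruction, a read having one substitution for each symbol, and ports may be permuted. We also allow cells with no successor, which serve as stack bottoms and completion signals, and cells carrying one extra port, which is moved out of the writing process and into the reading process. Pushing and reading implement stacks, so a process can simulate any fixed multitape Turing machine with constant overhead, and can store an unbounded list of ports. Sending and reading implement first-in, first-out \textit{channels}. A reader waits until the next cell exists, whereas a sender never waits for the reader.

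Every vertex in our hypergraphs has exactly one \textit{write occurrence} and one \textit{read occurrence}, apart from padding. The address of a cell is a write occurrence, its successor is a read occurrence, and labels specify the types of all ports. Push and read act on a read port, send acts on a write port, and a fork gives the two occurrences of $c$ to its two processes. All instructions preserve this discipline, since ports are moved and never copied. In particular, every vertex lies in at most two hyperedges.

It follows that at most one cell has any given address, and that at most one process can read it. Distinct matches therefore never share a hyperedge, so an available event remains available until it is applied, and any two available events commute. Name each new vertex and hyperedge by the event creating it and its position in that event's output, and name each event by its input. If one maximal evolution is finite, then any initially available event occurs in it and can be commuted to the front. By induction on its length, \textit{all maximal evolutions have the same events and the same causal graph}. This establishes causal invariance itself, which does not follow from confluence alone\cite{piskunov}.

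The ticks single out a foliation. We apply events other than ticks until none is available, and call the result ${\mathcal{H}_0}$. To obtain ${\mathcal{H}_{n+1}}$, we apply the ticks available in ${\mathcal{H}_n}$, and then again apply all other events until none is available. These ${\mathcal{H}_n}$ are our spatial hypergraphs.

We now describe three subroutines. Each is started by a fork and receives an integer parameter in binary on a private stack. Each of its processes empties its stacks before finishing.

A \textit{fuse} of parameter ${m \geq 0}$ holds a write port $a$ and a read port $b$, counts down, and finishes by producing a blank cell ${C(a,b)}$. Decrementing a binary integer with $i$ trailing zeros takes ${c_1 i + c_2}$ events, for fixed constants ${c_1, c_2}$, and the integers ${1, \dots, n}$ have ${n + O(\log (n+2))}$ trailing zeros in total. Counting down from ${\lfloor m/(c_1+c_2) \rfloor}$ therefore gives a single causal chain of ${m + O(\log(m+2))}$ events.

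A \textit{rod} of parameter ${R \geq 1}$ starts with the same two ports. While ${R > 1}$, it forks a child rod of parameter ${\lfloor R/2 \rfloor}$, gives it $b$ and the write occurrence of a fresh vertex $c$, and replaces its own $b$ by $c$ and its own $R$ by ${\lceil R/2 \rceil}$. It then ticks, reads one cell for each child, and finishes. When all its processes are waiting to tick, they form a path of exactly $R$ hyperedges from $a$ to the original $b$, with only private stacks attached. By induction, each child eventually produces the cell joining its two initial ports. The parent's reads thus restore its original $b$, and the rod as a whole produces ${C(a,b)}$. The recursion has depth ${O(\log(R+2))}$, so every causal path within the rod has length ${O(\log^2(R+2))}$. A rod is consequently long in the hypergraph and short in the causal graph.

A \textit{ballast} of parameter $R$ splits into $R$ processes by the same recursion, except that each child receives only a fresh address at which to signal completion. After forking its children, each process performs a specified job, reads its children's signals, and finishes by signaling to its parent. The processes form a tree of depth ${O(\log(R+2))}$.

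Apart from the job, each process of a rod or ballast accounts for ${O(\log^2(R+2))}$ events and vertices. In all three subroutines, every other event causally precedes the event that produces the final cell.

\section{Numerical Integration and Hypergraph Construction Algorithms}
\label{sec:algorithm}

Choose an integer ${k \geq 15}$ and a resolution ${\epsilon = 4^{-j}}$, and set:

\begin{equation}
\sigma = \epsilon^{1/2}, \qquad \theta = \epsilon^3, \qquad h = \epsilon^4, \qquad \delta = \epsilon^8, \qquad \ell = \epsilon^{A}.
\end{equation}
Here $h$ is the time step, ${\delta}$ the spatial resolution, ${\theta}$ a margin inside the light cone, and ${\sigma}$ the longest delay of a message. The discreteness scale is ${\ell}$, where the absolute integer $A$ is fixed at the end of this section. Constants $C$ and $c$, and those implicit in $O$, may depend on $k$ and on the objects of Section \ref{sec:equations}. They do not depend on ${\epsilon}$, which is always assumed to be sufficiently small.

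The \textit{sites} are the points of any maximal ${\delta}$-separated subset of ${\bar{U}}$. Two sites, possibly equal, are \textit{neighbors} if their ${\hat{\gamma}}$-distance is at most ${\epsilon}$. Each site $x$ has a ${\hat{\gamma}}$-normal chart ${\varphi_x}$ centered at $x$, and a Voronoi cell in ${\bar{U}}$ of ${\hat{\gamma}}$-volume ${V_x}$. For sites in ${D \cap \Sigma_0}$, we have ${c \delta^3 \leq V_x \leq C \delta^3}$. A \textit{node} is a point ${p = (nh, x)}$ with $x$ a site and ${0 \leq nh \leq T}$, and we put ${p^{-} = ((n-1)h, x)}$. Tensors near $p$ are expressed in the chart ${(t, \varphi_x)}$, and ${\bar{g}_p}$ denotes the Taylor polynomial of $g$ of degree $k$ at $p$.

The initial hypergraph has one process for each site, and one empty channel for each ordered pair of neighbors. The stacks of the site $x$ hold its channel ports and the following input, with real numbers rounded to multiples of ${\epsilon^{2k}}$:

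\begin{itemize}
\item the integers $j$, $k$ and ${\lfloor T/h \rfloor}$, a serial number, and ${V_x}$;
\item for each neighbor $y$, its serial number, the vector ${\varphi_x(y)}$, and the Taylor polynomial ${\psi_{xy}}$ of degree ${k+1}$ of ${\varphi_y \circ \varphi_x^{-1}}$ at the origin;
\item for each node $p$ above $x$, the operator ${\mathcal{E}_p}$ obtained from ${\mathcal{E}}$ by replacing its coefficients with their Taylor polynomials of degree $k$ at $p$;
\item the polynomial ${\bar{g}_{(0,x)}}$, whose rounded value is denoted ${u_{(0,x)}}$.
\end{itemize}
Only the last item depends on the Cauchy data, and it depends only on their derivatives at $x$.

At each node $q$, the site computes a polynomial symmetric tensor ${u_q}$ of degree at most $k$, called the \textit{record} of $q$. It also keeps a \textit{table} of all the earlier nodes that it knows, including its own, with their records and the inputs of their sites. Let ${P_q}$ consist of these nodes together with $q$. For a polynomial $f$, define:

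\begin{equation}
\lVert f \rVert_p = \max_{\alpha} \epsilon^{\lvert \alpha \rvert} \lvert \partial^{\alpha} f(p) \rvert,
\end{equation}
where the maximum runs over all multi-indices and components.

If ${t(q) \leq \epsilon}$, then ${u_q}$ is the site's initial polynomial, re-expanded about $q$. Otherwise, put ${v_q = u_{q^{-}}}$, and ${v_p = u_p}$ for the other ${p \in P_q}$. The site seeks polynomial symmetric tensors ${w_p}$ of degree at most $k$, one for each ${p \in P_q}$, satisfying:

\begin{align}
\lVert w_p - v_p \rVert_p &\leq \epsilon^{k-6}, \label{eq:lp1}\\
\lVert \mathcal{E}_p(v_p) + \mathcal{E}_p^{\prime}(v_p)(w_p - v_p) \rVert_p &\leq \epsilon^{k-2}, \label{eq:lp2}\\
\lVert w_p - \psi_{xy}^{*} w_{p^{\prime}} \rVert_p &\leq \epsilon^{k}, \label{eq:lp3}\\
w_p &= u_p \qquad \text{if } t(p) \leq \epsilon. \label{eq:lp4}
\end{align}
Here ${\mathcal{E}_p^{\prime}}$ is the linearization of ${\mathcal{E}_p}$, and (\ref{eq:lp3}) is imposed whenever ${p = (t,x)}$ and ${p^{\prime} = (t^{\prime}, y)}$ lie in ${P_q}$, with ${x,y}$ neighbors and ${\lvert t - t^{\prime} \rvert \leq \epsilon}$. The record ${u_q}$ is ${w_q}$, with its coefficients about $q$ rounded to multiples of ${\epsilon^{2k}}$.

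These conditions form a finite system of rational linear inequalities. Khachiyan's algorithm\cite{khachiyan} finds a solution of such a system, or reports that there is none, in time polynomial in its bit length. The compatibility condition (\ref{eq:lp3}) is of the type introduced by Whitney\cite{whitney}, and linear programming over such polynomials was used for interpolation by Fefferman\cite{fefferman}. Note that each system is anchored directly to the initial data by (\ref{eq:lp4}). Records at times later than ${\epsilon}$ serve only as points of linearization, which is why their errors will not accumulate.

Each site $x$ executes one \textit{round} for each node ${q = (t,x)}$, in order of time. A round has four stages.

\begin{enumerate}
\item \textit{Reading} (omitted at ${t=0}$). For each neighbor $y$, evaluate at ${q^{-}}$:
\begin{equation}
\mu_{\mathrm{in}} = -u_{q^{-}}(Y,Y), \qquad Y = \partial_t - \varphi_x(y)/h.
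\end{equation}
If ${\mu_{\mathrm{in}} \geq \theta}$, read all unread messages from the rounds of $y$ at times at most ${t-h}$. Otherwise, read those at times at most ${t - \sigma}$. Merge the tables received.

\item \textit{Integration.} Compute ${u_q}$ as above, and add it to the table.

\item \textit{Writing.} Let $G$ be the matrix ${u_q(q)}$, and let ${G_3}$ be its spatial part. For each neighbor $y$, put ${\mu_{\mathrm{out}} = -G(Y,Y)}$ with ${Y = \partial_t + \varphi_x(y)/h}$, and:
\begin{equation}
\label{eq:parameters}
R_{xy} = 1 + \left\lfloor \ell^{-1} \sqrt{G_3(\varphi_x(y), \varphi_x(y))} \right\rfloor, \qquad m = \left\lfloor \ell^{-1} h \sqrt{\max(\mu_{\mathrm{out}} - 2\theta, 0)} \right\rfloor.
\end{equation}
Append to the channel to $y$ one message, consisting of a rod of parameter ${R_{xy}}$, a fuse of parameter $m$, the table and an end marker. To append a rod or fuse, the site gives it the channel's current write port and the read occurrence of a fresh vertex, and continues writing at that vertex without waiting.

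\item \textit{Volume.} Fork a ballast of parameter ${\lceil \epsilon \ell^{-4} h V_x \sqrt{-\det G} \rceil}$, whose job is a countdown of ${\epsilon^{-1} + O(\log \epsilon^{-1})}$ events, and wait for it. Then fork a ballast of parameter ${\lceil \epsilon \ell^{-3} V_x \sqrt{\det G_3} \rceil}$, whose job is to push ${\epsilon^{-1}}$ cells, tick, and remove them. Finally, tick and wait for this second ballast.
\end{enumerate}
If an operation is undefined, for instance because the inequalities have no solution, the site stops.

This is one fixed finite program, and we let ${\mathcal{R}}$ be the corresponding rule. There are finitely many rounds, each with finitely many events, so the evolution terminates and is causally invariant. For each event $e$, let ${\Phi(e)}$ be the node whose round performs $e$ or starts the subroutine containing $e$. For each vertex $v$ of ${\mathcal{H}_n}$, let ${\pi(v)}$ be the sender if $v$ lies in a channel, and otherwise the site whose stacks or ballast contain $v$.

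It remains to choose $A$. There are ${O(\epsilon^{-28})}$ nodes. At nodes of $D$, the estimate (\ref{eq:record}) below, whose proof does not involve running times, shows that each entry of a table has ${O(\log \epsilon^{-1})}$ bits. The degree $k$ affects the sizes of the tables and linear systems only by constant factors. Hence there is an absolute integer ${A_0 \geq 30}$ such that ${S = \epsilon^{-A_0}}$ bounds all of the following at each node of $D$:

\begin{itemize}
\item the number of events performed by the site process itself in the round;
\item the number of cells on its stacks, and the number of table cells and messages that it has sent;
\item the length of any causal path within a rod or ballast, and the diameter of the second ballast;
\item ${\ell}$ times the total number of events and vertices in the rods and fuses of the round.
\end{itemize}
The exponent $A$ enters these bounds only through powers of ${\log \ell^{-1} = A \log \epsilon^{-1}}$, so ${A_0}$ is independent of $A$. We set ${A = A_0 + 30}$, which gives ${\ell S = \epsilon^{30}}$.

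\section{Convergence of Pure Wolfram Model Evolution}
\label{sec:convergence}

We can now state the main result. Neither ${\mathcal{R}}$ nor $A$ depends on the manifold, the data, the gauge, the degree or the resolution.

\begin{theorem}
\label{thm:main}
Let $g$, $F$, $D$ and $U$ be as in Section \ref{sec:equations}, and let ${k \geq 15}$. The evolution of ${\mathcal{R}}$ from the initial hypergraph of Section \ref{sec:algorithm} terminates and is causally invariant. Every vertex lies in at most two hyperedges, and every event has at most two inputs and two outputs. For all sufficiently small ${\epsilon}$, the following hold with ${\omega = C \epsilon^{1/4} = C \ell^{1/(4A)}}$.

\begin{enumerate}
\item[(a)] \emph{Causal order.} Let ${\Phi(e), \Phi(e^{\prime}) \in D}$. If ${e \prec e^{\prime}}$, then ${\Phi(e) = \Phi(e^{\prime})}$ or ${\Phi(e) \ll \Phi(e^{\prime})}$. If ${\tau(\Phi(e), \Phi(e^{\prime})) \geq \omega}$, then ${e \prec e^{\prime}}$.

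\item[(b)] \emph{Proper time.} For the same events, ${\lvert \ell L(e,e^{\prime}) - \tau(\Phi(e), \Phi(e^{\prime})) \rvert \leq \omega}$.

\item[(c)] \emph{Spatial distance.} Let ${\rho > 0}$ be fixed independently of ${\epsilon}$, let ${t = nh \leq T}$, and suppose that the closed ${d_t}$-ball ${B(z, 4\rho) \subset \Sigma_t}$ lies in $D$. For vertices of ${\mathcal{H}_n}$ with ${\pi(v), \pi(v^{\prime}) \in B(z,\rho)}$:
\begin{equation}
\lvert \ell \, d_{\mathcal{H}_n}(v,v^{\prime}) - d_t(\pi(v), \pi(v^{\prime})) \rvert \leq \omega.
\end{equation}

\item[(d)] \emph{Volume.} Let $f$ be a function on ${[0,T] \times \Sigma}$ vanishing outside $D$, with supremum norm and Lipschitz constant at most 1. Then, for ${t = nh \leq T}$:
\begin{equation}
\left\lvert \ell^4 \sum_{e} f(\Phi(e)) - \int f \, d\mathrm{vol}_g \right\rvert \leq \omega, \qquad \left\lvert \ell^3 \sum_{v \in \mathcal{H}_n} f(t, \pi(v)) - \int_{\Sigma_t} f \, d\mathrm{vol}_{\gamma_t} \right\rvert \leq \omega.
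\end{equation}

\item[(e)] \emph{Metric components.} At every node ${q \in D}$:
\begin{equation}
\label{eq:record}
\lVert u_q - \bar{g}_q \rVert_q \leq \epsilon^{k-5}.
\end{equation}
In particular, the error in the Riemann tensor of ${u_q}$ at $q$, and its Hamiltonian and momentum constraints at $q$, are ${O(\epsilon^{k-7})}$.
\end{enumerate}
\end{theorem}

These statements concern all events and vertices over $D$, including those that perform the arithmetic. We first establish a geometrical fact about paths of nodes, then prove (e), and finally deduce (a)--(d).

\subsection{Discrete Timelike Paths}

A \textit{step} is a pair of nodes ${p = (t,x)}$, ${q = (t+h, y)}$ with ${x,y}$ neighbors. Let $Y$ be the tangent to the ${\hat{g}}$-geodesic from $p$ to $q$, parametrized by $t$, and let ${\mu(p,q) = -g(Y,Y)}$ at $p$. Call the step \textit{regular} if ${\mu(p,q) \geq 3\theta}$.

The values of $Y$ at $p$ and $q$ are the vectors used for ${\mu_{\mathrm{out}}}$ by the sender and for ${\mu_{\mathrm{in}}}$ by the receiver. Consider any one of ${\mu}$, ${\mu_{\mathrm{out}}}$ and ${\mu_{\mathrm{in}}}$, assuming in the last two cases that the record used satisfies (\ref{eq:record}). If it is non-negative, then ${\lvert Y \rvert \leq C}$, because the spatial metric is uniformly positive. Whenever ${\lvert Y \rvert \leq C}$, each of these quantities differs by ${O(h)}$ from ${-g(Y,Y)}$ along the whole segment. Since ${h/\theta \to 0}$, we conclude that:

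\begin{align}
\mu \geq 3\theta \quad \text{or} \quad \mu_{\mathrm{in}} \geq \theta \quad &\implies \quad p \ll q, \label{eq:step1}\\
\mu \geq 3\theta \quad &\implies \quad \mu_{\mathrm{in}} \geq \theta \quad \text{and} \quad \ell m \geq h \sqrt{\mu - 3\theta} - \ell, \label{eq:step2}
\end{align}
and that the fuse parameter always satisfies:

\begin{equation}
\label{eq:step3}
\ell m \leq \min(\tau(p,q), Ch).
\end{equation}

We claim that there is a constant ${C_0}$ with the following \textit{shadowing property}. Let ${\theta \leq \eta \leq 2\sigma}$, and let ${a, b \in D}$ satisfy ${\tau(a,b) \geq C_0 \sqrt{\eta}}$. Let $p$ and ${q \in D}$ be nodes with ${\hat{d}(a,p), \hat{d}(b,q) \leq \eta}$. Then there is a path of regular steps ${p = p_0, \dots, p_r = q}$ in $D$ such that:

\begin{equation}
\label{eq:shadow}
\sum_{i} h \sqrt{\mu(p_i, p_{i+1}) - 3\theta} \geq \tau(a,b) - C \sqrt{\eta}.
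\end{equation}

To prove this, let ${\xi}$ be a maximizing geodesic from $a$ to $b$, parametrized by $t$ over an interval of length ${\Delta \leq T}$. It lies in $D$, so its velocity and ${\hat{g}}$-acceleration are bounded. For ${\lambda = -g(\dot{\xi}, \dot{\xi})}$, the geodesic equation gives:

\begin{equation}
\frac{d}{dt} \log \lambda = -2 \left( \nabla_{\alpha} \nabla_{\beta} t \right) \dot{\xi}^{\alpha} \dot{\xi}^{\beta} = O(1).
\end{equation}
Since ${\tau(a,b) = \int \sqrt{\lambda} \, dt}$, it follows that everywhere on ${\xi}$:

\begin{equation}
\label{eq:lambda}
\lambda \geq c \, \frac{\tau(a,b)^2}{\Delta^2} \geq \frac{c \, C_0^2}{T} \, \frac{\eta}{\Delta}.
\end{equation}
Moreover ${\tau(a,b) \leq C \Delta}$, so ${\Delta \geq 4\eta}$ for small ${\epsilon}$.

Using the exponential map and parallel transport of ${\hat{g}}$, extend ${\exp_a^{-1}(p)}$ and ${\exp_b^{-1}(q)}$ along ${\xi}$, and let ${X(t)}$ interpolate linearly between them. Then ${\lvert X \rvert \leq \eta}$, ${\lvert \dot{X} \rvert \leq 2\eta/\Delta}$ and ${\ddot{X} = 0}$. The curve ${\tilde{\xi} = \exp_{\xi}(X)}$ joins $p$ to $q$, and its time coordinate is an affine function of $t$ whose slope is within ${2\eta/\Delta}$ of 1. Parametrized by its own time coordinate, it has bounded acceleration, and its value of ${\lambda}$ differs from that of ${\xi}$ at the corresponding point by ${O(\eta/\Delta)}$. For large ${C_0}$, (\ref{eq:lambda}) shows that ${\tilde{\xi}}$ is timelike, and so it lies in ${J_q \subset D}$.

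At each multiple of $h$, choose a node ${p_i}$ within ${\delta}$ of ${\tilde{\xi}}$, keeping the two endpoints. The tangent of each step differs from that of ${\tilde{\xi}}$ by ${O(h + \delta/h) = O(h)}$. As ${h \leq \theta \leq T\eta/\Delta}$, we have, throughout the corresponding interval:

\begin{equation}
\mu(p_i, p_{i+1}) - 3\theta \geq \lambda - C \eta/\Delta,
\end{equation}
with $C$ independent of ${C_0}$. By (\ref{eq:lambda}), this is positive when ${C_0}$ is large. The steps are thus regular, and they lie in $D$ by (\ref{eq:step1}) and (\ref{eq:past}). The sum in (\ref{eq:shadow}) is at least:

\begin{equation}
\left( 1 - \frac{2\eta}{\Delta} \right) \int \left( \sqrt{\lambda} - \sqrt{C\eta/\Delta} \right) dt \geq \tau(a,b) - C\eta - \sqrt{C \eta \Delta},
\end{equation}
which proves the claim.

\subsection{Metric Components and Constraints}

We prove by induction on time that, for every node ${q \in D}$, the round of $q$ is executed, it reads messages only from nodes ${p \ll q}$, it reads the message of every regular step ending at $q$, and its record satisfies (\ref{eq:record}). At time zero this is immediate. The induction also shows that a round at time ${nh}$ is waiting at its tick in ${\mathcal{H}_n}$, since it requires only messages from earlier rounds.

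Let ${t(q) > 0}$. Then ${q^{-} \in D}$, so its record satisfies (\ref{eq:record}). A message selected by the test ${\mu_{\mathrm{in}} \geq \theta}$ comes from the chronological past of $q$, by (\ref{eq:step1}) and because ${\partial_t}$ is timelike. The same holds for a message of age at least ${\sigma}$, because its spatial displacement is at most ${\epsilon = \sigma^2}$. All of these senders lie in $D$ and have written their messages, so the reading stage is completed, with ${P_q \subset J_q}$. Regular steps are read by (\ref{eq:step2}). If ${t(q) \leq \epsilon}$, then Taylor's theorem gives ${\lVert u_q - \bar{g}_q \rVert_q = O(\epsilon^{k+1})}$. We may therefore assume that ${t(q) > \epsilon}$.

First, we show that ${P_q}$ is ${\epsilon/8}$-dense in ${J_q}$. Put ${s = C_1 \sqrt{\theta}}$, and let ${z \in J_q}$. If ${t(q) - t(z) \leq s}$, then ${\hat{d}(z,q) \leq Cs}$. Otherwise, let ${z^{\prime}}$ be the point at time ${t(z) + s}$ on a causal curve from $z$ to $q$, and let $a$ be the point at time ${t(z)}$ with the same spatial position as ${z^{\prime}}$. Then ${\hat{d}(a,z) \leq Cs}$ and, for large ${C_1}$:

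\begin{equation}
\tau(a,q) \geq \tau(a,z^{\prime}) \geq cs \geq C_0 \sqrt{\theta}.
\end{equation}
There is a node $p$ within ${h + \delta \leq \theta}$ of $a$. By the shadowing property, regular steps lead from $p$ to $q$, and so ${p \in P_q}$. Density follows, since ${s = O(\epsilon^{3/2})}$. Thus, although information travels strictly inside the light cone, the part of ${J_q}$ that it misses is thin enough to be covered by Taylor expansion.

Next, we show that (\ref{eq:lp1})--(\ref{eq:lp4}) have a solution. We use the following consequences of rescaling by ${\epsilon}$ and of the equivalence of norms in finite dimension. For polynomials of bounded degree, ${\lVert \cdot \rVert_p}$ is submultiplicative up to a constant, and it is comparable both to the supremum norm and to ${\epsilon^{-2}}$ times the ${L^2}$ norm on any ball of radius comparable to ${\epsilon}$ within distance ${O(\epsilon)}$ of $p$. Each derivative costs at most a factor of ${\epsilon^{-1}}$.

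By induction, ${\lVert v_p - \bar{g}_p \rVert_p \leq C \epsilon^{k-5}}$ for all ${p \in P_q}$. If ${w_p}$ satisfies (\ref{eq:lp1}), then ${v_p}$, ${w_p}$ and their derivatives up to third order are therefore bounded in ${\lVert \cdot \rVert_p}$. Every term of the linearization remainder has at least two factors ${\partial^{\alpha}(w_p - v_p)}$ with ${\lvert \alpha \rvert \leq 2}$, so:

\begin{equation}
\label{eq:remainder}
\lVert \mathcal{E}_p(w_p) - \mathcal{E}_p(v_p) - \mathcal{E}_p^{\prime}(v_p)(w_p - v_p) \rVert_p \leq C \epsilon^{2k-16} \leq C \epsilon^{k-1},
\end{equation}
where we have used ${k \geq 15}$. Now take ${w_p = u_p}$ for ${t(p) \leq \epsilon}$, and ${w_p = \bar{g}_p}$ otherwise. By Taylor's theorem, ${\mathcal{E}(g) = 0}$ and (\ref{eq:remainder}), the left-hand sides of (\ref{eq:lp1}), (\ref{eq:lp2}) and (\ref{eq:lp3}) are ${O(\epsilon^{k-5})}$, ${O(\epsilon^{k-1})}$ and ${O(\epsilon^{k+1})}$, respectively. Each has a factor of ${\epsilon}$ to spare, so the system is feasible.

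Finally, we show that every solution ${(w_p)}$ is accurate at $q$. Choose a maximal ${\epsilon/8}$-separated subset ${P^{\prime} \subset P_q}$, which is ${\epsilon/4}$-dense in ${J_q}$. Normalizing bump functions gives a partition of unity ${(\chi_p)_{p \in P^{\prime}}}$ near ${J_q}$, with bounded overlap, with ${\chi_p}$ supported within ${\epsilon/2}$ of $p$, and with ${\lvert \hat{\nabla}^i \chi_p \rvert \leq C \epsilon^{-i}}$. Regard each ${w_p}$ as a tensor field by means of its chart, and put ${w = \sum \chi_p w_p}$.

Replacing ${\psi_{xy}}$ by the exact transition map changes the $i$th derivatives of the pullback in (\ref{eq:lp3}) by ${O(\epsilon^{k+1-i})}$, for ${i \leq 2}$. Hence, for every ${p \in P_q}$:

\begin{equation}
\label{eq:glue}
\lvert \hat{\nabla}^i (w - w_p) \rvert \leq C \epsilon^{k-i} \qquad (i \leq 2),
\end{equation}
at all points of ${J_q}$ within ${\epsilon/2}$ of $p$. In particular, $w$ is bounded in ${C^2}$. Equations (\ref{eq:lp2}) and (\ref{eq:remainder}) give ${\mathcal{E}(w_p) = O(\epsilon^{k-2})}$ at these points, so ${\mathcal{E}(w) = O(\epsilon^{k-2})}$ on ${J_q}$. On ${\Sigma_0}$, only nodes with ${t(p) \leq \epsilon/2}$ contribute to $w$, so (\ref{eq:lp4}) and (\ref{eq:glue}) give ${\lvert w - g \rvert + \lvert \hat{\nabla}(w-g) \rvert = O(\epsilon^{k-1})}$ there. The energy estimate (\ref{eq:energy}) yields:

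\begin{equation}
\lVert w - g \rVert_{L^2(J_q)} \leq C \epsilon^{k-2}.
\end{equation}

As ${\partial_t}$ is uniformly timelike and ${t(q) > \epsilon}$, the set ${J_q}$ contains a ball of radius ${c\epsilon}$ within ${\epsilon/4}$ of $q$. On this ball, ${w - w_q}$ and ${g - \bar{g}_q}$ are ${O(\epsilon^k)}$. The equivalence of norms therefore gives ${\lVert w_q - \bar{g}_q \rVert_q \leq C \epsilon^{k-4}}$. The constant is the same at every stage of the induction, so (\ref{eq:record}) holds after rounding, for all small ${\epsilon}$. This completes the induction. The last assertion of (e) follows because curvature and the constraints are smooth functions of the metric and its first two derivatives.

\subsection{Causal Order and Proper Time}

A causal edge between different nodes either joins two rounds of the same site or arises from reading a message. In both cases it points into the chronological future, which proves the first assertion of (a).

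A directed path from $e$ to ${e^{\prime}}$ thus visits nodes ${p_0 \ll \dots \ll p_r}$ in $D$, with ${r \leq T/h}$. A fuse affects the rest of the system only through its final cell, which is read by the receiver in a later round. Within each node, the path therefore meets at most one fuse, together with ${O(S)}$ other events. Suppose that it meets the fuse from ${p_i = (t,x)}$ to $y$, with ${i < r}$. Then ${p_{i+1} = (t^{\prime}, y)}$ for some ${t^{\prime} \geq t + h}$, and (\ref{eq:step3}) gives:

\begin{equation}
\ell m \leq \tau(p_i, (t+h, y)) \leq \tau(p_i, p_{i+1}).
\end{equation}
A fuse at the last node has ${\ell m \leq Ch}$. The reverse triangle inequality now yields:

\begin{equation}
\ell L(e,e^{\prime}) \leq \tau(\Phi(e), \Phi(e^{\prime})) + Ch + C \ell S/h \leq \tau(\Phi(e), \Phi(e^{\prime})) + C\epsilon.
\end{equation}

For the opposite inequality, put ${a = \Phi(e) = (t,x)}$, ${b = \Phi(e^{\prime})}$ and ${\eta = 2\sigma}$. If ${\tau(a,b) < C_0 \sqrt{\eta}}$, there is nothing to prove, since ${\sqrt{\eta} = \sqrt{2} \epsilon^{1/4}}$. Otherwise, let $y$ be the receiver if $e$ belongs to a rod or fuse, and let ${y = x}$ if not. Apply the shadowing property with ${p = (t + \sigma, y)}$ and ${q = b^{-}}$, which are nodes because ${t(b) - t(a) \geq 4\eta}$.

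The event $e$ precedes the writing stage of $p$. Indeed, each subroutine's events lead to its final cell, each ballast is awaited in its own round, and each message is read after a delay of at most ${\sigma}$. The fuse of each regular step ${(p_i, p_{i+1})}$ is started in the writing stage of ${p_i}$, and its final cell is consumed in the reading stage of ${p_{i+1}}$. Lastly, the reading stage of ${b^{-}}$ precedes every event at $b$. Hence ${e \prec e^{\prime}}$, by a path passing through all of these fuses. Equations (\ref{eq:step2}) and (\ref{eq:shadow}) give:

\begin{equation}
\ell L(e,e^{\prime}) \geq \tau(a,b) - C\sqrt{\eta} - C \ell h^{-1} \log \ell^{-1} \geq \tau(a,b) - C \epsilon^{1/4}.
\end{equation}
This completes the proofs of (a) and (b).

\subsection{Spatial Distance and Volume}

Call the process of a site, together with its stacks and its ballast, the \textit{body} of that site. The hyperedges of ${\mathcal{H}_n}$ are partitioned into bodies and channels. By the discipline of Section \ref{sec:processes}, a channel meets the rest of the hypergraph only at its two ends, and distinct bodies are connected only through channels.

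If ${(t,x) \in D}$, then the body of $x$ has diameter ${O(S)}$. Each channel leaving $x$ consists of the rod written at time ${t = nh}$, which is waiting to tick, in series with ${O(S)}$ cells; all fuses and all earlier rods have finished. Crossing the channel from $x$ to $y$ thus takes between ${R_{xy}}$ and ${R_{xy} + CS}$ hyperedges. By (\ref{eq:parameters}) and (\ref{eq:record}):

\begin{equation}
\label{eq:rod}
(1 - C\epsilon) \, d_t(x,y) \leq \ell R_{xy} \leq (1 + C\epsilon) \, d_t(x,y) + \ell.
\end{equation}
In particular, a vertex $v$ with ${\pi(v) = x}$ is within distance ${C\epsilon/\ell}$ of the body of $x$.

For the upper bound in (c), take a minimizing ${\gamma_t}$-geodesic from ${\pi(v)}$ to ${\pi(v^{\prime})}$, which lies in ${B(z, 2\rho)}$. Divide it into ${O(\epsilon^{-1})}$ pieces of length at most ${c\epsilon}$, and move each division point by at most ${\delta}$ to a site. Consecutive sites are neighbors, and following their channels gives:

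\begin{equation}
\ell \, d_{\mathcal{H}_n}(v,v^{\prime}) \leq (1 + C\epsilon) \, d_t(\pi(v), \pi(v^{\prime})) + C\epsilon^{-1}(\delta + \ell S) + C\epsilon.
\end{equation}

For the lower bound, list the bodies visited by a shortest path from $v$ to ${v^{\prime}}$. If there are none, then ${d_t(\pi(v), \pi(v^{\prime})) \leq C\epsilon}$. Otherwise, the first and last are within ${C\epsilon}$ of ${\pi(v)}$ and ${\pi(v^{\prime})}$, and the path crosses a whole channel between consecutive bodies. If all of them lie in ${B(z, 7\rho/2)}$, then (\ref{eq:rod}) and the triangle inequality give ${\ell \, d_{\mathcal{H}_n} \geq d_t - C\epsilon}$. If not, the same argument applied up to the first exit from this ball gives ${\ell \, d_{\mathcal{H}_n} \geq 5\rho/2 - C\epsilon \geq 2\rho \geq d_t}$. This proves (c).

For (d), fix a node ${q = (t,x) \in D}$. Each process of its first ballast performs ${\epsilon^{-1} + O(\log^2 \epsilon^{-1})}$ events. Each process of its second ballast contributes ${\epsilon^{-1} + O(\log^2 \epsilon^{-1})}$ vertices to ${\mathcal{H}_n}$, by which stage the first ballast has disappeared. The other vertices over $x$ number ${O(S/\ell)}$, and the other events over $q$ number ${O(S/\ell + \ell^{-3} \delta^3 \log^2 \epsilon^{-1})}$. Since ${\ell S = \epsilon^{30}}$, these are ${O(\epsilon \ell^{-3} \delta^3)}$ and ${O(\epsilon \ell^{-4} h \delta^3)}$, respectively. Consequently:

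\begin{equation}
\ell^4 \lvert \Phi^{-1}(q) \rvert = \left( 1 + O(\sqrt{\epsilon}) \right) h V_x \sqrt{-\det g(q)}, \qquad \ell^3 \lvert \pi^{-1}(x) \rvert = \left( 1 + O(\sqrt{\epsilon}) \right) V_x \sqrt{\det \gamma_t(x)}.
\end{equation}
At the center of a normal chart, the square roots of these determinants are the volume densities relative to ${\hat{g}}$ and ${\hat{\gamma}}$. Up to ${O(\sqrt{\epsilon})}$, the two sums in (d) are therefore Riemann sums of mesh ${O(h)}$ for the two integrals. This proves (d), and completes the proof of Theorem \ref{thm:main}.

\section{Black Hole Spacetimes and Comparison to Previous Schemes}
\label{sec:comparison}

The hypotheses of Theorem \ref{thm:main} place no restriction on smooth vacuum data. Bernal and S\'anchez\cite{bernal} proved that a globally hyperbolic spacetime with a smooth spacelike Cauchy surface ${\Sigma}$ is isometric to ${\mathbb{R} \times \Sigma}$, with metric ${-\alpha^2 dt^2 + \gamma_t}$, with Cauchy slices, and with the given surface at ${t = 0}$. Apply this to the maximal globally hyperbolic development, and let $F$ be the source for which ${Z=0}$ in these coordinates. Any compact set ${K \subset \{ t \geq 0 \}}$ is then contained in the compact set ${D = J^{-}(K) \cap \{ t \geq 0 \}}$, which satisfies (\ref{eq:past}). Thus, in a suitable gauge, \textit{the rule converges on every compact subset of the future development}. This includes the Schwarzschild and subextremal Kerr data with an Einstein-Rosen bridge, and the binary black hole data of Brill and Lindquist\cite{brill} and of Brandt and Br\"ugmann\cite{brandt}. Regions inside horizons are included, as far as they belong to the development.

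The gauge is an input, as it is for a conventional code, but it cannot take the place of solving the equations. With $F$ held fixed, for instance at zero, the theorem applies to every set of Cauchy data whose development has the form of Section \ref{sec:equations} in that gauge. The corresponding initial hypergraphs differ only in the polynomials ${u_{(0,x)}}$.

If ${\Sigma}$ is closed, take $D$ to be the whole slab and ${\rho}$ to exceed the diameters of its slices. Parts (c) and (d) then give measured Gromov-Hausdorff convergence of the rescaled spatial hypergraphs to ${(\Sigma_t, \gamma_t)}$. Similarly, pair each event $e$ with the points within ${2h}$ of ${\Phi(e)}$. By (b) and the uniform continuity of ${\tau}$, this is a correspondence between the causal graph and the slab whose distortion of time separation tends to zero, which is the criterion for Lorentzian Gromov-Hausdorff convergence used by Minguzzi and Suhr\cite{minguzzi}.

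In \cite{gorard2}, the order of convergence is measured by the decrease of the Hamiltonian constraint $H$ when the number $N$ of vertices is doubled. The reported behavior is approximately ${N^{-2}}$ for pure Wolfram model evolution, and ${N^{-4}}$ for the finite difference code. For our rule, the number of vertices of ${\mathcal{H}_n}$ over $D$ is ${N \leq C\ell^{-3} = C\epsilon^{-3A}}$. Given any positive integer $s$, the choice ${k = 3As + 7}$ in (e) therefore yields:

\begin{equation}
\lVert H \rVert_{\infty} \leq C_s N^{-s},
\end{equation}
where the maximum is over the nodes of $D$. The same bound follows in the volume-weighted ${L_1}$ and ${L_2}$ norms. Here $H$ is evaluated on the records encoded in the hypergraph, whereas \cite{gorard2} extracts curvature from hypergraph distances in the pure Wolfram model case. Our distances and volumes converge at the smaller rate ${\omega}$. Distances cannot converge at arbitrary order, since their rescaled values are integer multiples of ${\ell}$.

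Finally, we turn to the recognition problem raised in \cite{gorard2}. Call a rule \textit{relativistic} if, for every family of initial hypergraphs constructed in Section \ref{sec:algorithm}, its causal graphs satisfy (b) and the first estimate of (d), for some maps ${\Phi}$ and with errors tending to zero. We claim that \textit{neither the set of relativistic rules nor its complement is recursively enumerable}.

Given a Turing machine $M$, modify ${\mathcal{R}}$ so that each site first simulates ${\epsilon^{-1}}$ steps of $M$ on the empty input. In the rule ${\mathcal{R}_M^{+}}$, the site proceeds only if $M$ has halted, and in ${\mathcal{R}_M^{-}}$ only if it has not. New labels receive new arities, so the initial hypergraphs are unchanged, and both rules are computable from $M$. The simulation adds ${O(\epsilon^{-2})}$ events per site, which is less than $S$. If the sites proceed for all small ${\epsilon}$, the proof of Theorem \ref{thm:main} therefore applies unchanged. If they stop for all small ${\epsilon}$, there are only ${O(\epsilon^{-26}) = o(\ell^{-4})}$ events, and (d) fails for ${f=1}$ on a flat torus. Hence ${\mathcal{R}_M^{+}}$ is relativistic exactly when $M$ halts, and ${\mathcal{R}_M^{-}}$ exactly when it does not, which proves the claim.

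\section{Concluding Remarks}
\label{sec:conclusion}

This article has constructed a finite hypergraph substitution rule whose evolution from local Cauchy data is causally invariant and converges to the corresponding solution of the vacuum Einstein equations. No hypothesis of ergodicity or dimension preservation is needed. Causal order, proper time, spatial distance and both volume measures are recovered from the combinatorics of the evolution at one scale, and the encoded metric satisfies the constraints to any prescribed order.

The result is an asymptotic existence theorem, and it does not provide a practical numerical method. The exponent $A$ is large and has not been optimized, each site retains information from its entire past, and the geometry appears only on scales much larger than ${\ell}$. The spatial statements concern the foliation selected by the gauge, although the causal graph is independent of the updating order. The theorem says nothing about singularities themselves. Because the field equations are built into the rule, it also gives no evidence that they emerge from typical small rules.

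Three questions seem natural for further work: whether a rule can achieve the same convergence while retaining only data from its immediate past, whether it can choose its own gauge so as to exhaust the maximal development, and how small such a rule can be.

\begin{thebibliography}{99}

\bibitem{choquet} Y. Four\`es-Bruhat (1952), ``Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires'', \textit{Acta Math.} 88: 141--225.

\bibitem{geroch} Y. Choquet-Bruhat and R. Geroch (1969), ``Global aspects of the Cauchy problem in general relativity'', \textit{Commun. Math. Phys.} 14: 329--335.

\bibitem{pretorius} F. Pretorius (2005), ``Evolution of binary black-hole spacetimes'', \textit{Phys. Rev. Lett.} 95: 121101.

\bibitem{wolfram} S. Wolfram (2020), ``A class of models with the potential to represent fundamental physics'', \textit{Complex Systems} 29: 107--536.

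\bibitem{gorard} J. Gorard (2020), ``Some relativistic and gravitational properties of the Wolfram model'', \textit{Complex Systems} 29: 599--654.

\bibitem{gorard2} J. Gorard (2021), ``Hypergraph discretization of the Cauchy problem in general relativity via Wolfram model evolution'', arXiv:2102.09363.

\bibitem{gorard3} J. Gorard (2023), ``Non-vacuum solutions, gravitational collapse and discrete singularity theorems in Wolfram model systems'', arXiv:2303.07282.

\bibitem{fritz} T. Fritz (2013), ``Velocity polytopes of periodic graphs and a no-go theorem for digital physics'', \textit{Discrete Math.} 313: 1289--1301.

\bibitem{leuenberger} G. Leuenberger (2021), ``Emergence of Minkowski-spacetime by simple deterministic graph rewriting'', arXiv:2110.03388.

\bibitem{bolognesi} T. Bolognesi (2017), ``Spacetime computing: towards algorithmic causal sets with special-relativistic properties'', in \textit{Advances in Unconventional Computing}, Springer.

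\bibitem{arrighi} P. Arrighi, M. Costes, G. Dowek and L. Maignan (2024), ``Space-time deterministic graph rewriting'', arXiv:2404.05838.

\bibitem{arrighi2} P. Arrighi, M. Costes and L. Maignan (2026), ``Causal graph rewriting'', arXiv:2609.25188.

\bibitem{myrheim} J. Myrheim (1978), ``Statistical geometry'', CERN preprint TH-2538.

\bibitem{bombelli} L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin (1987), ``Space-time as a causal set'', \textit{Phys. Rev. Lett.} 59: 521--524.

\bibitem{brightwell} G. Brightwell and R. Gregory (1991), ``Structure of random discrete spacetime'', \textit{Phys. Rev. Lett.} 66: 260--263.

\bibitem{friedrich} H. Friedrich (1985), ``On the hyperbolicity of Einstein's and other gauge field equations'', \textit{Commun. Math. Phys.} 100: 525--543.

\bibitem{bona} C. Bona, T. Ledvinka, C. Palenzuela and M. \v{Z}\'a\v{c}ek (2003), ``General-covariant evolution formalism for numerical relativity'', \textit{Phys. Rev. D} 67: 104005.

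\bibitem{oneill} B. O'Neill (1983), \textit{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press.

\bibitem{hawking} S. W. Hawking and G. F. R. Ellis (1973), \textit{The Large Scale Structure of Space-Time}, Cambridge University Press.

\bibitem{kahn} G. Kahn (1974), ``The semantics of a simple language for parallel programming'', \textit{Information Processing 74}: 471--475.

\bibitem{lafont} Y. Lafont (1990), ``Interaction nets'', \textit{Proceedings of POPL '90}: 95--108.

\bibitem{piskunov} M. Piskunov (2020), ``Confluence and causal invariance'', \textit{Wolfram Physics Bulletins}.

\bibitem{khachiyan} L. G. Khachiyan (1979), ``A polynomial algorithm in linear programming'', \textit{Soviet Math. Dokl.} 20: 191--194.

\bibitem{whitney} H. Whitney (1934), ``Analytic extensions of differentiable functions defined in closed sets'', \textit{Trans. Amer. Math. Soc.} 36: 63--89.

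\bibitem{fefferman} C. Fefferman (2011), ``Interpolation by linear programming I'', \textit{Discrete Contin. Dyn. Syst.} 30: 477--492.

\bibitem{bernal} A. N. Bernal and M. S\'anchez (2006), ``Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions'', \textit{Lett. Math. Phys.} 77: 183--197.

\bibitem{brill} D. R. Brill and R. W. Lindquist (1963), ``Interaction energy in geometrostatics'', \textit{Phys. Rev.} 131: 471--476.

\bibitem{brandt} S. Brandt and B. Br\"ugmann (1997), ``A simple construction of initial data for multiple black holes'', \textit{Phys. Rev. Lett.} 78: 3606--3609.

\bibitem{minguzzi} E. Minguzzi and S. Suhr (2022), ``Lorentzian metric spaces and their Gromov-Hausdorff convergence'', arXiv:2209.14384.

\end{thebibliography}

\end{document}
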